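\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\knots}{\mathbf{knots}}
\newcommand{\den}{\operatorname{den}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The denominators of the total Chern class of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The denominator of Willerton's total Chern class of knots is determined in every degree, up to a power of three. The denominator of the Kontsevich integral in its quantum normalization is determined exactly: it is a Minkowski number. In the multiplicative normalization it is determined at the prime two and at all large primes, and it fails to divide $n!$ in every degree $n\ge 6$.
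\end{abstract}

\section*{Introduction}

The Kontsevich integral $Z\colon\Z\knots\to\A$ takes values in a graded rational algebra of diagrams. Each graded piece $\A_n$ contains the lattice $\A_n^\Z$ of integer combinations of diagrams. The \emph{denominator} $\den F$ of a map $F\colon\Z\knots\to\A_n$ is the least positive integer which multiplies all of its values into this lattice.

Willerton \cite{W} likened $Z$ to a Chern character, and accordingly defined a total Chern class
$$c(k)=\exp\Bigl(\sum_{n\ge2}(-1)^{n-1}(n-1)!\,Z_n(k)\Bigr).$$
He proved that it becomes integral under the weight systems of irreducible representations of simple Lie algebras. He also proved that it is not itself integral, by finding an integral weight system of degree four with value $-5/4$ on the class of the trefoil. Our main result measures this failure in all degrees.

\begin{theorem}\label{Chern}
Let $n\ge4$, and write $n=2m$ or $n=2m+3$. Put
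$$e(n)=\begin{cases}n-2&\text{if $n$ is even,}\\ n-5&\text{if $n=5$ or $n\equiv3\pmod 4$,}\\ n-6&\text{otherwise.}\end{cases}$$
Then
$$\den c_n=3^{\epsilon(n)}\operatorname{lcm}\bigl(2^{e(n)},\,m!\bigr)$$
for an integer $\epsilon(n)\ge0$ which vanishes when $n\le7$. The exponent of $3$ in $\den c_n$ is always less than $n/3$.
\end{theorem}

In particular every prime occurs in the denominators of $c$. In each even degree $n$ we exhibit an integral weight system with value $-1/2^{n-2}$ on the class of the trefoil.

The proof depends on the denominators of the Kontsevich integral itself. These are expressed through the Minkowski numbers $M(0),M(1),\ldots=1,2,24,48,5760,\dots$, which are defined by their $p$-adic valuations
$$v_p(M(r))=\ell+v_p(\ell!),\qquad \ell=\lfloor r/(p-1)\rfloor .$$
Write $\tilde Z$ for the quantum normalization of the integral. Le \cite{Le} proved that $\den\tilde Z_n$ divides $(2!\,3!\cdots n!)^4(n+1)!$. The best bound we know of in the literature is due to Alekseev, Podkopaeva and \v Severa \cite{APS}, and is
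$$D(n)=\prod_{p\le n+1}p^{\lfloor pn/(p-1)^2-1/(p-1)\rfloor}.$$
They obtain it from $p$-adic associators with denominators $M(n)$, so the upper bound $M(n)$ is implicit in their work. They ask whether their estimate for associators is optimal, and show that it is in degree $p-1$. For the multiplicative normalization, Willerton's calculations up to degree five led him to raise the possibility that the denominator divides $n!$.

\begin{theorem}\label{Kont}
{\rm(a)} For even $n$, $\den\tilde Z_n=M(n)$. For odd $n\ge3$, $\den\tilde Z_n=M(n-3)$.

{\rm(b)} For $n\ge4$ put $M^*(n)=M(n-2)$ if $n$ is even, and $M^*(n)=M(n-3)/2$ if $n$ is odd. Then $\den Z_n$ divides $M^*(n)$. The two numbers have the same $p$-part if $p=2$ or $p(p-1)>n-2$.

{\rm(c)} For no $n\ge6$ does $\den Z_n$ divide $n!$. For each odd prime $p$, $p^3$ divides $\den Z_{3p-1}$, although it does not divide $(3p-1)!$.
\end{theorem}

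The method also shows that the estimate for associators in \cite{APS} is optimal in every even degree (Proposition~\ref{assoc}). The first few denominators are listed in Table~\ref{tab}.

\begin{table}[ht]\centering
\begin{tabular}{|c|cccccc|}\hline
$n$&2&3&4&5&6&7\\\hline\hline
$D(n)$&24&96&5760&69120&5806080&23224320\\\hline
$\den\tilde Z_n$&24&1&5760&24&2903040&5760\\
$\den Z_n$&1&1&24&12&5760&2880\\
$\den c_n$&1&1&4&1&48&4\\\hline
\end{tabular}
\caption{The bound of \cite{APS} and the true denominators.}\label{tab}
\end{table}

The upper bounds come from the following analogue of Adams' theorem on the Chern character \cite{Ad}. The existence of such an analogue was left open in \cite{W}.

\begin{theorem}\label{Adams}
If $k$ is a knot with $i$ double points, then $M(r)Z_{i+r}(k)$ and $M(r)\tilde Z_{i+r}(k)$ lie in $\A^\Z_{i+r}$. If $r$ is a positive multiple of $p-1$, their classes modulo $p$ depend only on the chord diagram of $k$.
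\end{theorem}

This theorem can also be read off from the associators of \cite{APS}. We prove it with Adams operations on knots, because these give the further factor of two needed in odd degrees. The operations come from the Galois action on knots studied by Kassel and Turaev \cite{KT} and by Furusho \cite{Fu}. The idea of bounding denominators with this action is that of \cite{APS}.

Two things are not settled here: the exponent $\epsilon(n)$ for $n\ge8$, and the $p$-part of $\den Z_n$ for odd primes with $p(p-1)\le n-2$. In the first open degree, $\den c_8$ is $192$ or $576$, and $\den Z_8$ is $M(6)/3$ or $M(6)$.

\paragraph{Notation}
Diagrams are taken modulo the STU and 1T relations. The integral $Z$ is multiplicative under connected sum, and $\tilde Z=\nu Z$, where $\nu$ is the value of $\tilde Z$ on the unknot. For $x\in\A_n\otimes\Q_p$, let $v_p(x)$ be the largest $e$ with $x\in p^e\A_n^\Z\otimes\Z_p$. A weight system $w$ is \emph{integral} if it is integer valued on diagrams, and then $v_p(x)\le v_p(w(x))$. The Bernoulli numbers are written $\mathrm B_n$.

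The span of the knots with $i$ double points is $\K_i\subset\Z\knots$. The unknot, trefoil and figure-eight knot are $O$, $T$ and $E$. The standard additive integer invariants of degrees two and three are $\alpha$ and $\beta$, with $\alpha(T)=\beta(T)=1$, $\alpha(E)=-1$ and $\beta(E)=0$. Recall that $\K_1=\K_2$, and that $\alpha$ and $\beta$ identify $\K_2/\K_3$ and $\K_3/\K_4$ with $\Z$. These two quotients are therefore generated by $E-O$ and $T+E-2O$. Since $O$ and $E$ are amphichiral, $Z$ and $\tilde Z$ vanish on them in odd degrees.

\section{An analogue of the theorem of Adams}

This section contains the upper bounds for the Kontsevich integral. Fix a prime $p$, and work in $\A\otimes\Q_p$ truncated above some large degree.

\subsection{Adams operations}

Let $L_i$ be the $\Z_p$-span of $Z(\K_i)$. Then $L_iL_j\subset L_{i+j}$, and $Z(K)\in1+L_2$ for every knot $K$. An element of $L_i$ vanishes below degree $i$ and is $p$-integral in degree $i$. Each $L_i/L_{i+1}$ is spanned by finitely many chord diagrams, so each $L_i$ is finitely generated, and hence closed. For $u\in\Z_p^\times$, let $\psi^u$ be the algebra automorphism which multiplies degree $n$ by $u^n$.

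We use two known results.
\begin{description}
\item[Independence of the associator \cite{LM1}]
Let $\Phi(A,B)$ be a Drinfeld associator. Cut a knot $K$ into elementary bracketed tangles: crossings $\sigma^{\pm1}$ of two strands, rebracketings of three cables and their inverses, $b$ caps and $b$ cups. Assign to these $e^{\pm t/2}$, $\Phi(t_{12},t_{23})^{\pm1}$ and chordless diagrams respectively, where $t$ denotes a chord. The composite is $Z(K)\nu^{1-b}$, whatever $\Phi$ is. This holds over $\mathbb C$, and so over $\Q_p$, which embeds in $\mathbb C$.
\item[The Galois action {\cite{Dr}, see also \cite[\S\S2.2, 3.1]{APS}}]
Let $F$ be the free group on two generators. For each $u\in\Z_p^\times$ there is an $f$ in the closure of $[F,F]$, in the pro-$p$ completion of $F$, with the following property. For every associator $\Phi$ over $\Q_p$ there is an associator $\Phi'$ with
$$\Phi\cdot f(e^A,\Phi^{-1}e^B\Phi)=\Phi'(uA,uB).$$
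\end{description}

\begin{prop}\label{ops}
For each $x\in L_i$ there is an $x'\in L_{i+1}$ such that, for all $u\in\Z_p^\times$,
$$u^{-i}\psi^ux\equiv x+\tfrac{u-1}2\,x'\pmod{L_{i+2}}.$$
The same holds with each $L_j$ replaced by $\nu L_j$.
\end{prop}

\begin{proof}
It is enough to take $x=Z(k)$, where $k$ is a knot with $i$ double points. Cut $k$ into elementary tangles, a double point being $\pm z$ with $z=\sigma-\sigma^{-1}$. Let $l>0$ be odd and let $g\in[F,F]$. Replace $\sigma$ by $\sigma^l$ throughout. Precede each rebracketing by the pure braid $g(\gamma_1,\gamma_2)$, where $\gamma_j$ is the full twist of cable $j$ about cable $j+1$, and treat inverse rebracketings inversely. No permutation has changed, so the result is an element $k(l,g)$ of $\Z\knots$, drawn with the same number $b$ of caps.

A new crossing is assigned $e^{\pm lt/2}$, and a new rebracketing is assigned $\Phi\cdot g(e^A,\Phi^{-1}e^B\Phi)$. Let $l\to u$ and $g\to f$. In the limit we are evaluating $k$ with the associator $\Phi'$ and multiplying every chord by $u$. Hence
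\begin{equation}\label{limit}
\psi^u\bigl(Z(k)\nu^{1-b}\bigr)=\nu^{1-b}\lim Z(k(l,g)).
\end{equation}
Applied to an unknot with two caps, this shows that $\nu/\psi^u\nu$ lies in $1+L_2$, which is a group. So \eqref{limit} gives $\psi^ux\in(1+L_2)\lim Z(k(l,g))$.

From $\sigma^{\pm2}=1\pm\sigma^{\pm1}z$ we get
$$\sigma^{\pm l}\equiv\sigma^{\pm1}\pm\tfrac{l-1}2z\pmod{z^2}.$$
The quotient $(\sigma^l-\sigma^{-l})/z$ is a symmetric Laurent polynomial in $\sigma^2$, and so a polynomial in $z^2$. Thus $\sigma^l-\sigma^{-l}\equiv lz\pmod{z^3}$. Finally, $g(\gamma_1,\gamma_2)-1$ lies in the square of the augmentation ideal of the pure braid group, so it is a combination of braids with two double points. Therefore
$$k(l,g)\equiv l^i\bigl(k+\tfrac{l-1}2k'\bigr)\pmod{\K_{i+2}},$$
where $k'$ is the signed sum over all ways of turning one crossing of $k$ into a double point. Take $x'=Z(k')$ and pass to the limit. The statement for $\nu L_j$ follows because $\psi^u\nu\in\nu(1+L_2)$.
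\end{proof}

\subsection{Upper bounds}

Take $u=3$ if $p=2$. Otherwise take $u$ to be a primitive root modulo $p^2$. In both cases
\begin{equation}\label{step}
v_p(u^{2s}-1)=v_p(M(2s))-v_p(M(2s-2))\qquad(s\ge1).
\end{equation}
Note also that $M(2s+1)=2M(2s)$. Define
$$S_i=(-1)^i\psi^{-1}-1,\qquad U_i=u^{-i}\psi^u-1+\tfrac{u-1}2S_i .$$
By Proposition~\ref{ops}, $S_ix\equiv-x'\pmod{L_{i+2}}$ for $x\in L_i$. Hence $S_iL_i\subset L_{i+1}$ and $U_iL_i\subset L_{i+2}$. The operator $S_i$ multiplies degree $i+2s+1$ by $-2$, and $U_i$ multiplies degree $i+2s$ by $u^{2s}-1$.

\begin{proof}[Proof of Theorem~\ref{Adams}]
Let $x\in L_i$. If $r=2s$, then $U_{i+r-2}\cdots U_{i+2}U_ix$ lies in $L_{i+r}$. Its part of degree $i+r$ is therefore $p$-integral, and this part is $\prod_{j=1}^s(u^{2j}-1)\,x_{i+r}$. By \eqref{step},
\begin{equation}\label{bound}
v_p(x_{i+r})\ge-v_p(M(r)).
\end{equation}
If $r$ is odd, \eqref{bound} follows from the even case applied to $S_ix\in L_{i+1}$. The same argument works for $x\in\nu L_i$. As $p$ is arbitrary, this proves the first assertion.

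Singular knots with the same chord diagram differ by an element of $\K_{i+1}$. If $r$ is a positive multiple of $p-1$, then $p$ divides $M(r)/M(r-1)$. This gives the second assertion.
\end{proof}

\begin{prop}\label{upper}
The denominators of $\tilde Z_n$ and $Z_n$ divide the numbers given in Theorem~\ref{Kont}{\rm(a)} and {\rm(b)}. Moreover $Z_2$ and $Z_3$ are integral.
\end{prop}

\begin{proof}
For even $n$ use Theorem~\ref{Adams}, with $i=0$ for $\tilde Z$ and $i=2$ for $Z$. For odd $n$, note that every knot is a combination of $O$ and $E$ modulo $\K_3$. So $i=3$ gives the bound $M(n-3)$ in both normalizations.

It remains to gain a factor of two for $Z_n$ when $n\ge5$ is odd. Every knot is a combination of $O$, $E$ and $T$ modulo $\K_4$, and $M(n-4)$ divides $M(n-3)/2$. So only $T$ needs attention. Let $p=2$ and $x=Z(T+E-2O)\in L_3$. Then $U_3x\in L_5$, and its part of degree five is $8Z_5(T)$. By Proposition~\ref{five} in the appendix, $4Z_5(T)$ is $2$-integral, and an element of $L_5/L_6$ is determined by its part of degree five. Thus $U_3x\in2L_5+L_6$. In degree $n$, \eqref{bound} now gives
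$$v_2\bigl((3^{n-3}-1)Z_n(T)\bigr)\ge1-v_2(M(n-5)),$$
and \eqref{step} finishes the proof.
\end{proof}

\section{Some integral weight systems}

Here we collect the weight systems which give the lower bounds.

\subsection{Divided powers}

Weight systems are multiplied using the coproduct of $\A$. The following observation is standard.

\begin{lemma}\label{dp}
Let $w$ and $w'$ be homogeneous integral weight systems, with $w$ of positive degree. Then $w^jw'/j!$ is integral. If $x$ is $Z(K)$ or $\tilde Z(K)$ for a knot $K$, its value on $x$ is $w(x)^jw'(x)/j!$.
\end{lemma}

\begin{proof}
The value of $w^jw'$ on a chord diagram is a sum over ordered partitions of the chords into $j+1$ blocks. The symmetric group permutes the first $j$ blocks freely and preserves the summands. The second claim holds because $x$ is group-like.
\end{proof}

\subsection{The Kauffman weight system}

Let $V$ be the vector representation of $\mathfrak{so}_N$, and let a chord act on $V\otimes V$ as the swap minus the contraction. A diagram acts on $V$ by a scalar, which is an integer polynomial in $y=N-1$. An isolated chord acts by $y$. To impose the 1T relation we deframe, replacing the value $w(D)$ of a chord diagram by $\sum_J(-y)^{|J|}w(D\setminus J)$, summed over sets $J$ of chords. Multiplying by $h^{\deg D}$ then gives an algebra map
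$$\kappa\colon\A\to\Q[y][[h]].$$
It sends a diagram of degree $n>0$ into $yh^n\Z[y]$, since a chord acts by zero when $N=1$.

The composite $\kappa\circ Z$ is the Kauffman polynomial, and $N\kappa(\nu)$ is the quantum dimension of $V$ \cite{LM2}. With $T$ the appropriate one of the two trefoils, the skein relation gives
\begin{align}
\kappa(Z(T))&=2e^{yh}\cosh h-e^{2yh}(2\cosh h-1)+2\bigl(e^{5yh/2}-e^{3yh/2}\bigr)\sinh\tfrac h2,\label{kT}\\
\kappa(\nu)&=\frac1{1+y}\Bigl(1+\frac{\sinh(yh/2)}{\sinh(h/2)}\Bigr).\notag
\end{align}
Let $\kappa'$ and $\kappa''$ be the coefficients of $y$ and $y^2$ in $\kappa$. Their coefficients of $h^n$ are integral weight systems $\kappa_n'$ and $\kappa_n''$. The functional $\kappa'$ is primitive: it vanishes on $1$ and on products of diagrams of positive degree. We find
\begin{gather*}
\kappa'(Z(T))=2h\bigl(1-\cosh h+\sinh\tfrac h2\bigr),\qquad \kappa'(\nu)=\frac{h/2}{\sinh(h/2)}-1,\\
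\kappa''(Z(T))=h^2\bigl(2-3\cosh h+4\sinh\tfrac h2\bigr).
\end{gather*}
Thus, for $n\ge2$,
\begin{align}
\kappa'_n(Z(T))&=\frac{2^{2-n}}{(n-1)!}&&\text{if $n$ is even,}\label{even}\\
\kappa'_n(Z(T))&=\frac{-2}{(n-1)!},\qquad \kappa''_n(Z(T))=\frac{2^{4-n}}{(n-2)!}&&\text{if $n$ is odd.}\label{odd}
\end{align}
In particular $\kappa_2'\circ Z=\alpha$ and $\kappa_3'\circ Z=-\beta$.

\subsection{Symmetric powers}

The Lie algebra $\mathfrak{gl}_N$, with the trace form, acts on polynomials of degree $R$ by the operators $x_i\partial_j$. Normal ordering shows that a chord diagram acts by an integer polynomial in $N$ and $R$. Deframing as before gives $\lambda\colon\A\to\Q[N,R][[h]]$, all of whose coefficients are integral weight systems.

The composite $\lambda\circ Z$ is the reduced HOMFLY polynomial coloured by the $R$th symmetric power. Write $\{x\}=2\sinh(xh/2)$. Kawagoe's formula for the trefoil \cite[Corollary 5.2]{Ka} is
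$$\lambda(Z(T))=\sum_{j\ge0}(-1)^je^{(jN+j(j-1)/2)h}\prod_{s=0}^{j-1}\frac{\{R-s\}\{N+R+s\}\{N+s-1\}}{\{s+1\}}.$$
It holds for all positive integers $N$ and $R$, and the $j$th term is divisible by $h^{2j}$. It is therefore an identity in $\Q[N,R][[h]]$.

\begin{lemma}\label{sym}
Let $p$ be odd, and let $n=i+\ell(p-1)$ with $i\in\{2,3\}$ and $1\le\ell\le p$. The coefficient of $RN^ih^n$ in $\lambda(Z(T))$ has $p$-adic valuation $-\ell$.
\end{lemma}

\begin{proof}
Consider the series with constant term $1$ in which the coefficient of $h^d$ has valuation at least $-d/(p-1)$ for all $d$. They form a group. This group contains $e^{xh}$ and $\{x\}/xh$ for $x\in\Z[N,R]$, because $v_p((d+1)!)\le d/(p-1)$. The $j$th term above is the product of $h^{2j}/j!$, an integer polynomial and a series in this group. For $j\ge2$ its coefficient of $h^n$ therefore has valuation at least
$$-v_p(j!)-\frac{n-2j}{p-1}\ \ge\ -\frac{n-4}{p-1}\ >\ -\ell .$$
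In the term $j=1$ the coefficient of $R$ is
$$-he^{Nh}\bigl((\cosh Nh-1)\coth\tfrac h2-\sinh Nh\bigr).$$
As $e^x(\cosh x-1)=\frac12x^2+\frac12x^3+\cdots$, the coefficient of $N^ih^n$ in this is $-\mathrm B_{n-i}/(n-i)!$. Now $v_p(\mathrm B_{n-i})=-1$ by the von Staudt--Clausen theorem, and $v_p((n-i)!)=\ell-1$.
\end{proof}

\section{The denominators of the Kontsevich integral}

We now show where the bounds of Proposition~\ref{upper} are attained.

\begin{proof}[Proof of Theorem~\ref{Kont}]
(a) If $n=2m$ let $K=O$, and if $n=2m+3$ let $K=T\#E$. Put $x=\tilde Z(K)$, so that $\kappa'(x)=\kappa'(\nu)+\kappa'(Z(K))$. In both cases $\kappa_2'(x)=-1/24$, and in the second case $\kappa_3'(x)=-1$. Let $w'$ be $1$ in the first case and $\kappa_3'$ in the second.

By Lemma~\ref{dp}, $(\kappa_2')^mw'/m!$ is integral. Its value on $x$ has $2$-adic valuation $-3m-v_2(m!)=-v_2(M(2m))$.

For odd $p$, Proposition~\ref{upper} shows that $Z_{p-1}(K)$ is $p$-integral. On the other hand
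$$\kappa'_{p-1}(\nu)=(2^{2-p}-1)\,\mathrm B_{p-1}/(p-1)!$$
has valuation $-1$. So $v_p(\kappa'_{p-1}(x))=-1$. Write $2m=\ell(p-1)+2s$ with $\ell=\lfloor2m/(p-1)\rfloor$. The integral weight system $(\kappa'_{p-1})^\ell(\kappa_2')^sw'/\ell!$ has degree $n$. Its value on $x$ has valuation at most $-\ell-v_p(\ell!)=-v_p(M(2m))$. Hence the single knot $K$ attains the bound at every prime.

(b) We have $v_2(M(r))=r+v_2(r!)$. So the value of $\kappa_n'$ in \eqref{even} and the value of $\kappa_n''$ in \eqref{odd} have $2$-adic valuation $-v_2(M^*(n))$.

Now let $p$ be odd with $p(p-1)>n-2$. Write $n-2=\ell(p-1)+d$ with $0\le d\le p-2$. Then $v_p(M^*(n))=\ell<p$, and we may assume that $\ell\ge1$. If $d\le1$, Lemma~\ref{sym} applies directly. If $d\ge2$, take the weight system of that lemma in degree $2+\ell(p-1)$, and multiply it by a monomial of degree $d$ in $\kappa_2'$ and $\kappa_3'$. The monomial has value $\pm1$ on $Z(T)$, so the value of the product has valuation $-\ell$.

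(c) For even $n\ge6$, $2^{n-2}$ does not divide $n$. For odd $n\ge7$, $2^{n-4}$ does not divide $n(n-1)$. So \eqref{even} and \eqref{odd} show that $n!\,Z_n(T)$ is not integral. The last claim is Lemma~\ref{sym} with $i=2$ and $\ell=3$.
\end{proof}

Willerton's suggestion was made for $\ln Z$. Since $\kappa'(\ln Z(T))=\kappa'(Z(T))$, that version also fails in every even degree from six onwards. In degree six the value is $1/1920$.

The argument for (a) carries over to associators.

\begin{prop}\label{assoc}
Let $\Phi$ be any associator over $\Q_p$, and let $n$ be even. Some coefficient of $\Phi$ in degree $n$ has valuation at most $-v_p(M(n))$.
\end{prop}

\begin{proof}
In every associator the coefficient of the word $w_{2s}=A^{2s-1}B$ is $\pm\mathrm B_{2s}/(2\,(2s)!)$; see \cite[Theorem 1.5]{Ku}. It is $\pm1/24$ for $w_2$, and for odd $p$ it has valuation $-1$ for $w_{p-1}$. As $\Phi$ is group-like, taking coefficients turns shuffle products into products. The $j$th shuffle power of a nonempty word is divisible by $j!$. Now use the shuffle product $w_2^{n/2}/(n/2)!$ if $p=2$, and $w_{p-1}^\ell w_2^s/\ell!$ if $p$ is odd, with $\ell$ and $s$ as in the proof of (a).
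\end{proof}

\section{The denominators of the total Chern class}

In this section Theorem~\ref{Chern} is proved one prime at a time. Since $v_2(m!)\le e(n)$, we must show that the exponent of $2$ in $\den c_n$ is $e(n)$, and compare the exponent of each odd prime $p$ with $v_p(m!)$.

Put $s_d=(-1)^{d-1}(d-1)!\,Z_d$. Then $c(k+k')=c(k)c(k')$, and
\begin{equation}\label{expand}
c_n=\sum_{2j_2+3j_3+\dots=n}\ \prod_{d}\frac{s_d^{\,j_d}}{j_d!}.
\end{equation}

\subsection{The prime two}

Proposition~\ref{upper} gives $v_2(s_d)\ge g(d)-d$, where
$$g(d)=2\ \ (d\text{ even}),\qquad g(3)=4,\qquad g(d)=4+v_2(d-1)\ \ (d\ge5\text{ odd}).$$
We have $v_2(j!)\le j-1$ for $j\ge1$. So a term of \eqref{expand} has valuation at least
$$-n+\sum_{d:\,j_d>0}\bigl(g(d)+(j_d-1)(g(d)-1)\bigr).$$
The sum is always at least $2$. For odd $n$ it is $g(n)$ for the term $s_n$. Every other term has a factor of odd degree and at least one more factor, so the sum is at least $6$. Hence $v_2(c_n)\ge-e(n)$.

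For the reverse inequality we apply $\kappa$. As it is an algebra map,
$$\kappa'(c)=\sum_d\kappa'(s_d),\qquad \kappa''(c)=\sum_d\kappa''(s_d)+\tfrac12\kappa'(c)^2 .$$
By \eqref{even} and \eqref{odd},
$$\kappa_n'(c(T))=-2^{2-n}\quad(n\ge2\text{ even}),\qquad \kappa_n'(c(T))=-2\quad(n\ge3\text{ odd}).$$
This settles even $n$. For odd $n\ge5$ we obtain
$$\kappa_n''(c(T))=(n-1)2^{4-n}+\sum_{d=2,4,\dots,n-3}2^{3-d}.$$
The last sum has valuation $6-n$. If $n\equiv3\pmod4$, the whole expression therefore has valuation $5-n$, as required.

For $n\equiv1\pmod4$ use the identity
$$\kappa''(c(T+E))-\kappa''(c(T))-\kappa''(c(E))=\kappa'(c(T))\,\kappa'(c(E)).$$
The series $\kappa'(c(E))$ is even in $h$. So the coefficient of $h^n$ on the right is $-2\sum\kappa_d'(s_d(E))$, summed over even $d\le n-3$. Theorem~\ref{Adams}, applied to $T+E-2O\in\K_3$, gives $v_2(s_d(T)+s_d(E))>2-d$ for even $d$. Hence $\kappa_d'(s_d(E))$ has valuation exactly $2-d$, and the coefficient of $h^n$ has valuation $6-n$. It follows that $v_2(c_n(k))\le6-n$ for at least one of $k=T$, $E$, $T+E$. The exponent of $2$ in $\den c_n$ is thus $e(n)$ in all cases.

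\subsection{Odd primes: the lower bound}

Let $p$ be odd. With a variable $\varepsilon$ satisfying $\varepsilon^2=0$, consider the weight system
$$W=\exp(h^2\kappa_2'-\varepsilon h^3\kappa_3').$$
Its coefficients are integral by Lemma~\ref{dp}. It is an algebra map, being the exponential of a primitive element. For a knot $K$,
$$W(Z(K))=e^{\alpha(K)h^2}\bigl(1+\varepsilon\beta(K)h^3\bigr).$$

Let $E_i$ be the connected sum of $i$ copies of $E$, and put $k=\sum_{i=1}^{p-1}i^{p-2}E_i$. Then
$$W(c(k))=\exp\Bigl(\sum_{j\ge1}a_j\frac{h^{2j}}{j!}\Bigr),\qquad a_j=-(2j-1)!\sum_{i=1}^{p-1}i^{p-2}(-i)^j .$$
Modulo $p$ we have $a_1\equiv-1$ and $a_j\equiv0$ for $j\ge2$. Indeed, the power sum vanishes for $2\le j\le p-1$, and the factorial vanishes for $j\ge p$.

The coefficient of $h^{2m}/m!$ in $W(c(k))$ is the sum, over all partitions of a set with $m$ elements, of the product of the $a_{|J|}$ over the blocks $J$. It is therefore congruent to $(-1)^m$. So $v_p(c_{2m}(k))\le-v_p(m!)$.

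Next, $W(c(T\#E))=1+2\varepsilon h^3$. So the coefficient of $\varepsilon h^{2m+3}$ in $W(c(k+T\#E))$ is twice the coefficient of $h^{2m}$ in $W(c(k))$. In both parities, $v_p(\den c_n)\ge v_p(m!)$.

The same construction answers a question in \cite{W}. The degree four weight system $w$ used there is primitive and integral, so $\exp(h^4w)$ is an integral multiplicative extension of it.

\subsection{Odd primes: the upper bound}

\begin{lemma}\label{arith}
If $p\ge5$, or if $p=3$ and $\mu\le2$, then $v_p(M(2\mu))\le v_p\bigl(\mu!\,(2\mu+2)!\bigr)$.
\end{lemma}

\begin{proof}
The right side increases with $\mu$, so we may assume that $2\mu=\ell(p-1)$. The left side is then $\ell+v_p(\ell!)$. If $\ell\le2$ this equals $\ell$, and $2\mu+2\ge\ell p$.

Let $\ell\ge3$ and $p\ge5$, and put $q=\lceil(\ell-2)/p\rceil$. Then
$$v_p((2\mu+2)!)\ge\lfloor(2\mu+2)/p\rfloor=\ell-q .$$
It is therefore enough to find $q$ multiples of $p$ in the interval $(\ell,\mu]$. If $p=5$, their number is $\lfloor2\ell/5\rfloor-\lfloor\ell/5\rfloor=\lfloor(\ell+2)/5\rfloor=q$. If $p\ge7$ and $\ell\ge4$, then $\mu-\ell\ge\ell+p-3\ge pq$. If $p\ge7$ and $\ell=3$, then $q=1$ and $p$ itself lies in the interval.
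\end{proof}

For $d\ge2$ define $m(d)$ by $d=2m(d)$ or $d=2m(d)+3$. Define $\mu$ by $d=2\mu+2$ or $d=2\mu+3$. By Proposition~\ref{upper}, $\den Z_d$ divides $M(2\mu)$. In both parities $m(d)!\,(d-1)!$ has the same odd part as $\mu!\,(2\mu+2)!$. So Lemma~\ref{arith} shows that $m(d)!\,s_d$ is $p$-integral if $p\ge5$, or if $p=3$ and $d\le7$.

Consider a term of \eqref{expand}. For $d\ne3$ we have $m(d)\ge1$, so $j_d!\,m(d)!^{\,j_d}$ divides $(j_d\,m(d))!$. For $d=3$ we have $m(3)=0$, and $j_3!$ divides $(3\lfloor j_3/2\rfloor)!$. If the term has $o$ factors of odd degree, then
$$m(n)=\sum_dj_d\,m(d)+3\lfloor o/2\rfloor,\qquad o\ge j_3 .$$
It follows that $m(n)!\,c_n$ is $p$-integral if $p\ge5$, or if $p=3$ and $n\le7$.

Finally let $p=3$ and let $n$ be arbitrary. There are $\lceil\mu/3\rceil$ multiples of $3$ in $(\mu,2\mu+1]$. Hence
$$v_3(s_d)\ge v_3((2\mu+1)!)-\mu-v_3(\mu!)\ge-\tfrac23\mu\ge\tfrac13(2-d).$$
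As $v_3(j!)\le j/2$, every term of \eqref{expand} has valuation greater than $-n/3$. This completes the proof of Theorem~\ref{Chern}.\qed

\section*{Appendix: The trefoil in degree five}

This appendix supplies the two facts used in the proof of Proposition~\ref{upper}. Tables of the invariants of the trefoil in low degrees can be found in \cite{AL}. We give a short direct calculation.

\begin{prop}\label{five}
The element $12Z_5(T)$ lies in $\A_5^\Z$. For $p=2$, the map $L_5/L_6\to\A_5\otimes\Q_2$ is injective.
\end{prop}

\begin{proof}
Let $Y$ be the tripod. Let $\omega_j$ be the wheel whose $j$ spokes are attached to the circle in cyclic order. Let $\tau D$ be obtained from a connected diagram $D$ by replacing a trivalent vertex with a triangle. We omit powers of $h$, and state values up to the signs which come from vertex orientations.

Deframing does not affect connected diagrams of degree at least two. We have $\kappa(Y)=y(y-1)$ and $\kappa(\tau D)=(y-1)\kappa(D)$. The value $\kappa(\omega_j)$ is $1/N$ times the trace of the $j$th power of a chord on $V\otimes\mathfrak{so}_N$. There the chord has eigenvalues $1$, $-2$ and $2-N$, with multiplicities $N(N^2-4)/3$, $N(N-1)(N-2)/6$ and $N$. Together with \eqref{kT}, this gives the following values.
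$$\begin{array}{c|l}
x&\kappa(x)/y(y-1)\\\hline
Y\cdot\tau Y&y^3-2y^2+y\\
\tau^3Y&y^3-3y^2+3y-1\\
\tau\omega_4&y^3-4y^2+9y-6\\
\omega_5&y^3-4y^2+6y+1\\\hline
12Z_5(T)&-3y^3+14y^2+1
\end{array}$$
The first four cubics are linearly independent, and $\dim\A_5=4$ \cite{BN}. So $\kappa$ is injective on $\A_5$. The last cubic is the combination of the first four with coefficients $12$, $-22$, $4$ and $3$. This proves the first claim.

Let $G$ be the abelian group generated by diagrams of degree five, modulo STU and 1T. The group $G\otimes\Z_2$ maps onto $L_5/L_6$, so it suffices to show that it is torsion-free. By STU, a diagram equals the product of its components modulo diagrams with fewer components. Hence $G$ is generated by connected diagrams of degree five and by products of connected diagrams of degrees two and three. Kneissler \cite{Kn} showed that the groups generated by connected diagrams of degrees $2$, $3$ and $5$ have ranks $1$, $1$ and $3$, and have no $2$-torsion. So $G\otimes\Z_2$ has four generators. It has rank four, and is therefore free.
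\end{proof}

\end{document}
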